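\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[utf8]{inputenc}

\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cem}{\overset{c}{\hookrightarrow}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\subjclass[2020]{46B03; 46B20; 46B80; 46A16}
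\keywords{Lipschitz-free space, unit sphere, hyperplane problem,
hereditarily indecomposable space}

\begin{document}

\title[Lipschitz-free spaces over spheres and hyperplanes]
{Lipschitz-free spaces over spheres and hyperplanes of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Lipschitz-free space over an infinite-dimensional Banach
space need not be isomorphic to the Lipschitz-free space over its unit sphere,
or over its hyperplanes. This follows from a rigidity theorem: if $Z$ is an
infinite-dimensional closed subspace of the Gowers--Maurey space and $Y$ is any
Banach space, then $\F(Y)\simeq\F(Z)$ if and only if $Y\simeq Z$. The proof
passes to bounded metric spaces, where Lipschitz functions can be multiplied,
and uses multiplications to extract operators between Banach spaces from
operators between their free spaces. It also shows that, among separable
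spaces, reflexivity of $X$ depends only on the isomorphism class of $\F(X)$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
The Lipschitz-free space $\F(\MM)$ over a pointed metric space $\MM$ is the
canonical predual of $\Lip_0(\MM)$, the space of real Lipschitz functions that
vanish at the base point. Since the work of Godefroy and Kalton \cite{GK}, a
guiding question has been how much of a Banach space $X$ can be recovered from
the isomorphism class of $\F(X)$. A great deal can be lost. Dutrieux and
Ferenczi \cite{DF} proved that $\F(C(K))\simeq\F(c_0)$ for every infinite
compact metric space $K$, and Kaufmann \cite{Kau} proved that $\F(X)$ is always
isomorphic to the free space over the unit ball $B_X$.

The unit sphere $S_X$ has been harder to handle. The free space over a
Euclidean sphere was identified by Albiac, Ansorena, C\'uth and Doucha
\cite{AACDsums}. In infinite dimension, Candido and Kaufmann \cite{CK} proved
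that $\F(S_X)\simeq\F(X)$ whenever $X$ is isomorphic to its hyperplanes, a
hypothesis satisfied by all the classical spaces. As far as we know, it has
remained open whether the conclusion holds for every infinite-dimensional $X$.
This is the analogue for free spaces of Banach's hyperplane problem (see
Proposition~\ref{prop:sphere}). The known solutions of the linear problem
\cite{Gow,GM93} do not answer it, since non-isomorphic spaces can have
isomorphic free spaces. Our first result gives a negative answer, also for the
Lipschitz-free $p$-spaces $\F_p$.

\begin{thmx}\label{thm:A}
There is an infinite-dimensional separable reflexive Banach space $X$ such that
$\F(X)$ is not isomorphic to a complemented subspace of $\F(S_X)$, nor to a
complemented subspace of $\F(H)$ for any proper closed subspace $H$ of $X$.
Moreover, $\F_p(S_X)\not\simeq\F_p(X)$ for all $0<p\le1$.
\end{thmx}

Say that $Z$ is \emph{determined by its free space} if every Banach space $Y$
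with $\F(Y)\simeq\F(Z)$ is isomorphic to $Z$. C\'uth and Kalenda \cite{CuKa}
recently proved that, for separable $X$, the space $\F(X)$ is complemented in
its bidual exactly when $X$ is isomorphic to a Hilbert space. Hence $\ell_2$ is
determined by its free space. We know of no other infinite-dimensional example
in the literature. Our second result provides many.

\begin{thmx}\label{thm:B}
Every infinite-dimensional closed subspace of the Gowers--Maurey space is
determined by its free space.
\end{thmx}

A Lipschitz isomorphism between separable reflexive spaces can be
differentiated \cite{HM}. An isomorphism between their free spaces need not be
induced by a map between the spaces, so a substitute for differentiation is
needed. Both theorems rest on the following one.

\begin{thmx}\label{thm:C}
Let $X$ be a separable reflexive space and let $Y$ be a Banach space such that
$\F(Y)$ is isomorphic to a complemented subspace of $\F(X)$. There is a constant
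$C$ with the following property. For every sequence $(v_n)$ in $Y$ there are a
probability space $(\Omega,\PP)$ and functions $b_n\in L_1(\PP;X)$ such that
$\int\|b_n\|\,d\PP\le C\|v_n\|$ for all $n$, and
\[
\Big\|\sum_n a_nv_n\Big\|\le\Big\|\sum_n a_nb_n(\omega)\Big\|,
\qquad \omega\in\Omega,\ (a_n)\in c_{00}.
\]
In particular, $Y$ is reflexive.
\end{thmx}

Two preliminary reductions use an idea of Albiac, Ansorena, C\'uth and Doucha
\cite{AACD}. Dividing $\delta(x)$ by the distance from $x$ to the base point
turns $\MM$ into a bounded metric space with an isomorphic free space.
We use the rescaling to turn spheres into hyperplanes and Banach
spaces into balls. We then use pointwise multiplication on balls to localize. Given a factorization
$ST=I$ of the identity of $\F(B_Y)$ through $\F(B_X)$, we study the operators
$SM_\theta T$, where $M_\theta$ is multiplication by a function $\theta$ on
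$B_X$. Each of them has a ``diagonal part'', and the crucial fact is that this
part acts on all directions of $Y$ by one and the same scalar.

Several tools come from earlier work. Isolating the diagonal part of an operator
goes back to Kalton's analysis of operators on $L_1$ \cite{Kal}. Averaging
derivatives over a Hilbert cube is the device of \cite{GK}. Vector measures were
used to represent functionals on Lipschitz functions by C\'uth, Kalenda and
Kaplick\'y \cite{CKK}. All that we need about the Gowers--Maurey space is quoted
from \cite{GM93,GM97}.

The paper is organized as follows. Section~\ref{sec:bounded} contains the
reductions to hyperplanes and to balls. Theorem~\ref{thm:C} is proved in
Section~\ref{sec:lifting} and Theorem~\ref{thm:B} in Section~\ref{sec:GM}. In
Section~\ref{sec:app} we return to spheres and deduce Theorem~\ref{thm:A}.

\subsection{Terminology}
All Banach spaces are real, and operators are bounded and linear. We write
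$E\simeq E'$ if $E$ and $E'$ are isomorphic, and $E\cem E'$ if $E$ is isomorphic
to a complemented subspace of $E'$. The best Lipschitz constant of $f$ is
$\Lip(f)$, and $\delta\colon\MM\to\F(\MM)$ is the canonical isometric embedding.
A subset of a Banach space that contains the origin has the origin as its base
point.

On bounded subsets of $\Lip_0(\MM)$, weak$^*$ convergence is pointwise
convergence, and it implies uniform convergence on compact sets. If $U$ is an
operator into $\F(\MM)$ and $f$ is any Lipschitz function on $\MM$, then $U^*f$
means $U^*(f-f(0))$. If $\MM$ is bounded and $\theta$ is Lipschitz on $\MM$, then
$M_\theta$ is the operator on $\F(\MM)$ given by
$M_\theta\delta(x)=\theta(x)\delta(x)$. Its adjoint is $f\mapsto\theta f$.

\section{Bounded models for spheres and Banach spaces}\label{sec:bounded}
\noindent
In this section we derive two reductions from the construction in \cite{AACD}.
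They are close to results of \cite{AACDsums,CK,Kau}, and we claim no novelty for
their statements.

Given a pointed metric space $(\MM,d,0)$, put $\mu(0)=0$ and
$\mu(x)=\delta(x)/d(x,0)$ for $x\ne0$, and let $\B(\MM)=\mu(\MM)\subset\F(\MM)$.
For $x\ne y$ set
\[
\rho(x,y)=\frac{d(x,y)}{\max\{d(x,0),d(y,0)\}}.
\]

\begin{Theorem}[{\cite[Lemma 2.6 and Theorem 2.10]{AACD}}]\label{thm:AACD}
We have $\rho(x,y)\le\|\mu(x)-\mu(y)\|\le2\rho(x,y)$ for all $x\neq y$ in $\MM$,
and $\F(\MM)\simeq\F(\B(\MM))$.
\end{Theorem}

The space $\B(\MM)$ is insensitive to inversion. For a Banach space $X$, define
$j\colon X\to X$ by $j(0)=0$ and $j(x)=x/\|x\|^2$ for $x\ne0$.

\begin{Lemma}\label{lem:inversion}
If $0\in\MM\subset X$, then $\F(\MM)\simeq\F(j(\MM))$.
\end{Lemma}

\begin{proof}
For $0<\|x\|\le\|y\|$,
\[
\|j(x)-j(y)\|\le\frac{\|x-y\|}{\|y\|^2}
+\|x\|\Big(\frac1{\|x\|^2}-\frac1{\|y\|^2}\Big)
\le\frac{3\|x-y\|}{\|x\|\,\|y\|}.
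\]
Thus $\rho(j(x),j(y))\le3\rho(x,y)$. Also $\rho(j(x),0)=\rho(x,0)=1$. Since $j$
is an involution, it induces a bi-Lipschitz bijection between $\B(\MM)$ and
$\B(j(\MM))$. Now apply Theorem~\ref{thm:AACD}.
\end{proof}

\begin{Proposition}\label{prop:sphere}
If $H$ is a closed hyperplane of an infinite-dimensional Banach space $X$, then
$\F(S_X)\simeq\F(H)$.
\end{Proposition}

\begin{proof}
The spheres of two equivalent norms are Lipschitz isomorphic, so we may assume
that $X=H\oplus_2\Rea$. Then $S_X$ is similar to
\[
\Sigma=\{(h,s)\colon\|h\|^2+s^2=s\},
\]
and $j(\Sigma)=\{0\}\cup(H\times\{1\})$. By Lemma~\ref{lem:inversion},
$\F(S_X)\simeq\F(H)\oplus\Rea$. A line is a Lipschitz retract of $H$, so
$L_1\simeq\F(\Rea)\cem\F(H)$. Therefore $\F(H)\oplus\Rea\simeq\F(H)$.
\end{proof}

The next statement is a weak form of Kaufmann's theorem \cite{Kau}.

\begin{Proposition}\label{prop:ball}
For every nonzero Banach space $X$ we have $\F(B_X)\cem\F(X)$ and
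$\F(X)\cem\F(B_X)$.
\end{Proposition}

\begin{proof}
The radial retraction gives the first assertion. For the second, let
$\MM=\{0\}\cup\{x\colon\|x\|\ge1/2\}$. Then $j(\MM)=2B_X$, so
$\F(\MM)\simeq\F(B_X)$. Choose a Lipschitz function $\theta$ on $X$ that equals
$1$ on $\frac12B_X$ and vanishes off $B_X$. The map
\[
\Lip_0(B_X)\oplus\Lip_0(\MM)\to\Lip_0(X),\qquad
(g,h)\mapsto\theta g+(1-\theta)h,
\]
is bounded, as one sees by replacing $g$ and $h$ with McShane extensions. It is
a weak$^*$ continuous left inverse of $f\mapsto(f|_{B_X},f|_\MM)$. Hence
$\F(X)\cem\F(B_X)\oplus\F(B_X)$.

Now take two closed balls $B_1,B_2\subset B_X$ at positive distance from each
other and from $0$, with their centres $c_1,c_2$ as base points. Let $r_i$ be the
radial retraction onto $B_i$. Let $\theta_i$ be a Lipschitz function equal to $1$
on $B_i$ and to $0$ on $B_{3-i}\cup\{0\}$. Then
$(g_1,g_2)\mapsto\sum_i\theta_i\cdot(g_i\circ r_i)$ is a weak$^*$ continuous right
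inverse of $f\mapsto(f|_{B_i}-f(c_i))_{i=1,2}$. So
$\F(B_X)\oplus\F(B_X)\cem\F(B_X)$.
\end{proof}

\section{From operators between free spaces to operators between Banach spaces}
\label{sec:lifting}
\noindent
Our goal here is Theorem~\ref{thm:C}. Up to and including
Theorem~\ref{thm:lifting}, $Y$ is a separable Banach space and $(v_n)$ is a
sequence in $Y$, not identically zero, with $\sum_n\|v_n\|\le1$. For $a\in c_{00}$
we write $v_a=\sum_na_nv_n$. The same convention applies to all other sequences
indexed by $n$.

\subsection{Derivatives along a cube}
Let $Q=[-1,1]^\Nat$, with the product $dt$ of the normalized Lebesgue measures.
The map
\[
y\colon Q\to B_Y,\qquad y(t)=\sum_nt_nv_n,
\]
is continuous, so $y(Q)$ is norm compact. Let $\DD$ be the algebra of those
$\psi\in C(Q)$ whose partial derivatives $\partial_n\psi$ all exist and belong to
$C(Q)$.

If $h$ is Lipschitz on $B_Y$, then $D_nh=\partial_n(h\circ y)$ exists almost
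everywhere. Wherever it exists, $|D_nh|\le\Lip(h)\|v_n\|$. Integration by parts
in each variable gives
\begin{equation}\label{eq:parts}
\Big|\int_Q\psi\,D_ah\,dt\Big|
\le\big(\|a\|_1\|\psi\|_\infty+\|\partial_a\psi\|_\infty\big)\,
\|h\circ y\|_\infty,\qquad\psi\in\DD.
\end{equation}

Let $E$ be a Banach space and $W$ a linear subspace of $E^*$. Let $L$ be the
closed unit ball of $W^*$ with the weak$^*$ topology. We denote by $\Cyl(W)$ the
algebra of functions $\Phi(\xi_1,\dots,\xi_d)$, where $d\in\Nat$, $\xi_i\in W$ and
$\Phi\in C^1(\Rea^d)$. We regard them as functions on $W^*$ and, through the
canonical map $E\to W^*$, on $E$. For $f\in\Cyl(W)$, the derivative
$(z,u)\mapsto f'(z)u$ is continuous on $L\times L$, and its supremum norm there
dominates $\Lip(f|_{B_E})$.

\begin{Lemma}\label{lem:kernel}
Let $U\colon\F(B_Y)\to\F(B_E)$ be an operator. There are signed Radon measures
$m_n$ on $Q\times L\times L$, with $\|m_n\|\le\|U\|\,\|v_n\|$, such that
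\[
\int_Q\psi\,D_aU^*f\,dt=\int\psi(t)\,f'(z)u\;dm_a(t,z,u)
\]
for all $a\in c_{00}$, $\psi\in\DD$ and $f\in\Cyl(W)$.
\end{Lemma}

\begin{proof}
Fix $n$. Take finitely many $\psi_i\in\DD$ and $f_i\in\Cyl(W)$, and put
\[
\Psi(t,z,u)=\sum_i\psi_i(t)f_i'(z)u.
\]
For almost every $t$, all the derivatives $D_nU^*f_i(t)$ exist. For such $t$, the
number $\sum_i\psi_i(t)D_nU^*f_i(t)$ equals $D_nU^*f(t)$, where
$f=\sum_i\psi_i(t)f_i$. Its modulus is therefore at most
$\|U\|\,\|v_n\|\,\|\Psi\|_\infty$. Hence
\[
\Psi\mapsto\sum_i\int_Q\psi_i\,D_nU^*f_i\,dt
\]
is a well-defined functional of norm at most $\|U\|\,\|v_n\|$ on a subspace of
$C(Q\times L\times L)$. The theorems of Hahn--Banach and Riesz yield $m_n$. The
formula for general $a$ follows by linearity.
\end{proof}

\subsection{The symbol of an operator}
Fix a sequence $(\eta_j)$ in $B_{Y^*}$ such that $\|v\|=\sup_j|\eta_j(v)|$ for all
$v\in Y$, and let $W=\spn\{\eta_j\colon j\in\Nat\}$. Given $\eta\in W$,
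$k,N\in\Nat$ and $r\in[-k,k]^k$, consider
\[
\xi=N\eta+\sum_{j=1}^kr_j\eta_j,\qquad
f_\xi=\frac{\sin\xi}{N},\qquad g_\xi=\frac{1-\cos\xi}{N}.
\]
The functions $f_\xi$ and $g_\xi$ vanish at $0$ and are bounded by $2/N$. Their
Lipschitz constants are at most $\|\eta\|+k^2/N$.

Fix $\eta$ and $k$. As $N\to\infty$, these functions tend to $0$ in the weak$^*$
topology of $\Lip_0(B_Y)$, however $r$ is chosen in terms of $N$. So, for any
operator $U\colon\F(\MM)\to\F(B_Y)$, the functions
\begin{equation}\label{eq:eps}
\varepsilon_N^U=\sup_{r\in[-k,k]^k}\max\{|U^*f_\xi|,|U^*g_\xi|\},
\qquad N\in\Nat,
\end{equation}
form a bounded sequence in $\Lip_0(\MM)$ that tends to $0$ pointwise.

Let $\EE_r$ denote the average over $r\in[-k,k]^k$. For an operator $R$ on
$\F(B_Y)$, $\phi\in\DD$ and $a\in c_{00}$, we define
\[
J_{k,N}(R,\phi,a,\eta)=\EE_r\int_Q\phi\,
\big(\cos(\xi\circ y)\,D_aR^*f_\xi+\sin(\xi\circ y)\,D_aR^*g_\xi\big)\,dt.
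\]
By Lemma~\ref{lem:kernel}, the inner integral is continuous in $r$.

\begin{Proposition}\label{prop:symbol}
For each operator $R$ on $\F(B_Y)$ and each $\phi\in\DD$ there is a unique number
$\sigma(R,\phi)$ such that
\begin{equation}\label{eq:symbol}
\lim_{k\to\infty}\limsup_{N\to\infty}
\big|J_{k,N}(R,\phi,a,\eta)-\sigma(R,\phi)\,\eta(v_a)\big|=0
\end{equation}
for all $a\in c_{00}$ and $\eta\in W$. The map $\sigma$ is bilinear, and
$\sigma(I,1)=1$.
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{lem:kernel} with $E=Y$ and $U=R$. It gives
\[
J_{k,N}(R,\phi,a,\eta)
=\EE_r\int\phi(t)\cos\big(\xi(z-y(t))\big)\,\frac{\xi(u)}{N}\;dm_a(t,z,u).
\]
We have $|\xi(u)/N-\eta(u)|\le k^2/N$ for $u\in L$. Moreover, for $w\in W^*$,
\[
\EE_r\cos\xi(w)=\cos(N\eta(w))\,\kappa_k(w),\qquad
\kappa_k(w)=\prod_{j=1}^k\frac{\sin(k\eta_j(w))}{k\eta_j(w)},
\]
where $\sin 0/0=1$. Note that $|\kappa_k|\le1$, that $\kappa_k(0)=1$, and that
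$\kappa_k(w)\to0$ as $k\to\infty$ for every $w\ne0$.

Let $\Delta$ be the closed set of those $(t,z,u)$ with $z=y(t)$ in $W^*$, and put
\[
\Lambda(a,\eta)=\int_\Delta\phi(t)\,\eta(u)\;dm_a(t,z,u).
\]
Then $|J_{k,N}(R,\phi,a,\eta)-\Lambda(a,\eta)|$ is at most
\[
\|\phi\|_\infty\Big(\frac{k^2}{N}\|m_a\|
+\|\eta\|\int_{\Delta^c}|\kappa_k(z-y(t))|\,d|m_a|\Big).
\]
By dominated convergence,
\begin{equation}\label{eq:Lambda}
\lim_{k\to\infty}\limsup_{N\to\infty}
|J_{k,N}(R,\phi,a,\eta)-\Lambda(a,\eta)|=0.
\end{equation}

Suppose that $\eta(v_a)=0$. Then $\partial_a(\xi\circ y)=\xi(v_a)$ has modulus at
most $k^2\|v_a\|$, a bound independent of $N$. Applying \eqref{eq:parts} to
$\psi=\phi\cos(\xi\circ y)$ and to $\psi=\phi\sin(\xi\circ y)$, we get
\[
|J_{k,N}(R,\phi,a,\eta)|\le C(k,\phi,a)\,\sup_{y(Q)}\varepsilon_N^R.
\]
The right-hand side tends to $0$ as $N\to\infty$, because $y(Q)$ is compact. So
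$\Lambda(a,\eta)=0$ by \eqref{eq:Lambda}.

Regard $Y_0=\spn\{v_n\colon n\in\Nat\}$ as a space of functionals on $W$. We have
shown that $\Lambda(a,\cdot)$ vanishes on the kernel of $v_a$, so it is a multiple
of $v_a$. Since $\Lambda$ is bilinear, $v_a\mapsto\Lambda(a,\cdot)$ is a
well-defined linear map on $Y_0$ for which every nonzero vector is an
eigenvector. Such a map is a multiple of the identity, and we call the multiple
$\sigma(R,\phi)$. This proves \eqref{eq:symbol}.

Choosing $a$ and $\eta$ with $\eta(v_a)\ne0$ shows that \eqref{eq:symbol}
determines $\sigma(R,\phi)$. As $J_{k,N}$ is bilinear in $(R,\phi)$, so is
$\sigma$. Finally, $J_{k,N}(I,1,a,\eta)=\EE_r\,\xi(v_a)/N=\eta(v_a)$.
\end{proof}

\subsection{Localization by multiplications}
Let $X$ be a separable reflexive space, and let
\[
T\colon\F(B_Y)\to\F(B_X),\qquad S\colon\F(B_X)\to\F(B_Y)
\]
be operators with $ST=I$. With the weak topology, $B_X$ is compact and
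metrizable, and it has the same Borel sets as with the norm topology. Put
$\Omega=Q\times B_X$.

Apply Lemma~\ref{lem:kernel} with $E=X$, with the subspace $X^*$ in the role of
$W$, and with $U=T$. We obtain measures $m_n$ on $\Omega\times B_X$. Let $\nu$ be
the marginal on $\Omega$ of the finite measure $\sum_n|m_n|$. The $X$-valued
measure $A\mapsto\int_{A\times B_X}u\,dm_n$ has variation dominated by the marginal
of $|m_n|$. Since $X$ has the Radon--Nikod\'ym property, this measure has a Borel
density $\tau_n\in L_1(\nu;X)$, and
\begin{equation}\label{eq:taunorm}
\int_\Omega\|\tau_n\|\,d\nu\le\|T\|\,\|v_n\|.
\end{equation}
The derivative of $f\in\Cyl(X^*)$ is a finite sum of scalar functions times fixed
functionals. Hence
\begin{equation}\label{eq:tau}
\int_Q\psi\,D_aT^*f\,dt=\int_\Omega\psi(t)\,f'(x)\tau_a(t,x)\,d\nu(t,x)
\end{equation}
for all $\psi\in\DD$, $f\in\Cyl(X^*)$ and $a\in c_{00}$. In the next lemma,
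Lipschitz constants are computed on $B_X$.

\begin{Lemma}\label{lem:leibniz}
For $\psi\in\DD$, $\theta\in\Cyl(X^*)$, $h\in\Lip_0(B_X)$ and $a\in c_{00}$,
\[
\Big|\int_Q\psi\,D_aT^*(\theta h)\,dt\Big|
\le\int_\Omega|\psi(t)|\big(\Lip(h)|\theta(x)|+\Lip(\theta)|h(x)|\big)
\|\tau_a\|\,d\nu.
\]
\end{Lemma}

\begin{proof}
If $h\in\Cyl(X^*)$, this follows from \eqref{eq:tau} and the Leibniz rule.

In general, $h$ is the pointwise limit on $B_X$ of functions $h_i\in\Cyl(X^*)$
with $h_i(0)=0$ and $\Lip(h_i)\le\Lip(h)$. To see this, take finite sets
$0\in A_1\subset A_2\subset\cdots$ with dense union in $B_X$. For each $i$, choose
a linear contraction $\pi_i\colon X\to\ell_\infty^{d_i}$ that preserves distances
on $A_i$. Transfer $h|_{A_i}$ to $\pi_i(A_i)$, extend it by McShane's theorem, and
mollify the extension with uniform error at most $1/i$. Then compose with $\pi_i$
and subtract the value at $0$.

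Now $T^*(\theta h_i)\to T^*(\theta h)$ uniformly on $y(Q)$, so the left-hand sides
converge by \eqref{eq:parts}. On the right-hand side we use
$\Lip(h_i)\le\Lip(h)$ and dominated convergence.
\end{proof}

\begin{Lemma}\label{lem:bound}
For $\phi\in\DD$, $\theta\in\Cyl(X^*)$ and $a\in c_{00}$,
\[
|\sigma(SM_\theta T,\phi)|\,\|v_a\|
\le2\|S\|\int_\Omega|\phi(t)\theta(x)|\,\|\tau_a\|\,d\nu.
\]
\end{Lemma}

\begin{proof}
We have $(SM_\theta T)^*f=T^*(\theta\,S^*f)$. Let $\eta$ be one of the $\eta_j$.
Apply Lemma~\ref{lem:leibniz} with $h=S^*f_\xi$ and $\psi=\phi\cos(\xi\circ y)$,
and then with $h=S^*g_\xi$ and $\psi=\phi\sin(\xi\circ y)$. This bounds
$|J_{k,N}(SM_\theta T,\phi,a,\eta)|$ by
\[
2\|S\|\Big(1+\frac{k^2}{N}\Big)\int_\Omega|\phi(t)\theta(x)|\,\|\tau_a\|\,d\nu
+2\Lip(\theta)\|\phi\|_\infty\int_\Omega\varepsilon_N^S(x)\,\|\tau_a\|\,d\nu.
\]
The functions $\varepsilon_N^S$ from \eqref{eq:eps} are uniformly bounded on $B_X$
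and tend to $0$ pointwise. So the last term tends to $0$ as $N\to\infty$. Now use
\eqref{eq:symbol} and take the supremum over $j$.
\end{proof}

The point of Lemma~\ref{lem:bound} is that the scalar $\sigma(SM_\theta T,\phi)$
does not depend on $a$. We may therefore use different vectors $v_a$ on different
parts of $\Omega$.

\begin{Theorem}\label{thm:lifting}
There are a Borel set $\Omega_0\subset\Omega$, a probability $\PP$ on $\Omega_0$
and functions $b_n\in L_1(\PP;X)$ such that
\[
\int\|b_n\|\,d\PP\le2\|S\|\,\|T\|\,\|v_n\|
\quad\text{and}\quad\|v_a\|\le\|b_a(\omega)\|
\]
for all $n\in\Nat$, $a\in c_{00}$ and $\omega\in\Omega_0$.
\end{Theorem}

\begin{proof}
Let $\mathcal A$ be the countable set of those $a\in c_{00}$ with rational entries
and $v_a\ne0$. Put $w_a=\|\tau_a\|/\|v_a\|\in L_1(\nu)$ and
$w=\inf_{a\in\mathcal A}w_a$. We claim that
\begin{equation}\label{eq:mass}
1\le2\|S\|\int_\Omega w\,d\nu.
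\end{equation}
By dominated convergence it suffices to prove this with $w_F=\min_{a\in F}w_a$ in
place of $w$, where $F\subset\mathcal A$ is finite and nonempty.

Fix $\varepsilon>0$. Choose $\tilde w_a\in C(\Omega)$, $a\in F$, such that
$e=\sum_{a\in F}|w_a-\tilde w_a|$ satisfies $\int e\,d\nu\le\varepsilon$. By
compactness there are finite nonnegative partitions of unity $(\phi_i)\subset\DD$
on $Q$ and $(\theta_l)\subset\Cyl(X^*)$ on $B_X$ so fine that every $\tilde w_a$
oscillates by at most $\varepsilon$ on each of the sets
\[
\Omega_{i,l}=\{(t,x)\in\Omega\colon\phi_i(t)\theta_l(x)>0\}.
\]
We may assume that these sets are nonempty. Let $a(i,l)\in F$ minimize
$\tilde w_a$ at some point of $\Omega_{i,l}$. Then
$w_{a(i,l)}\le w_F+2\varepsilon+2e$ on $\Omega_{i,l}$. Since
$\sum_lSM_{\theta_l}T=I$, Proposition~\ref{prop:symbol} and Lemma~\ref{lem:bound}
give
\begin{align*}
1=\sum_{i,l}\sigma(SM_{\theta_l}T,\phi_i)
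&\le2\|S\|\sum_{i,l}\int_\Omega\phi_i(t)\theta_l(x)\,w_{a(i,l)}\,d\nu\\
&\le2\|S\|\Big(\int_\Omega w_F\,d\nu+2\varepsilon\nu(\Omega)+2\varepsilon\Big).
\end{align*}
Letting $\varepsilon\to0$ proves \eqref{eq:mass}.

Put $c=\int w\,d\nu$ and $\Omega_0=\{w>0\}$. On $\Omega_0$, let $\PP=c^{-1}w\,\nu$
and $b_n=\tau_n/w$. The bound on $\int\|b_n\|\,d\PP$ follows from
\eqref{eq:taunorm} and \eqref{eq:mass}. The inequality
$\|v_a\|\le\|b_a(\omega)\|$ holds for rational $a$ by the definition of $w$, and
for all $a\in c_{00}$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We may assume that $Y\ne\{0\}$ and that $(v_n)$ is not identically zero. The space
$\F(Y)$ is separable, hence so is $Y$. By Proposition~\ref{prop:ball},
$\F(B_Y)\cem\F(B_X)$, which provides $S$ and $T$. Multiply the vectors $v_n$ by
positive numbers so that $\sum_n\|v_n\|\le1$, apply Theorem~\ref{thm:lifting}, and
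divide the functions $b_n$ by the same numbers. This gives the first assertion
with $C=2\|S\|\,\|T\|$.

For each $\omega$ there is thus a contraction
\begin{equation}\label{eq:Bomega}
B_\omega\colon\overline{\spn}\{b_n(\omega)\colon n\in\Nat\}\to Y,
\qquad B_\omega b_n(\omega)=v_n.
\end{equation}
If $(v_n)$ is bounded, Fatou's lemma gives an $\omega$ for which $(b_n(\omega))$
has a bounded subsequence, and hence a weakly convergent one. Its image under
$B_\omega$ is a weakly convergent subsequence of $(v_n)$. So $Y$ is reflexive.
\end{proof}

We shall apply Theorem~\ref{thm:C} in a form that does not mention measures.

\begin{Definition}
An \emph{array} is a family $(v_{N,n})_{N\in A,\,n\in A_N}$, where $A$ and all the
$A_N$ are infinite subsets of $\Nat$. A \emph{subarray} is obtained by passing to
infinite subsets of $A$ and of the sets $A_N$. An operator $B$ \emph{covers} an
array $(v_{N,n})$ if there is a bounded array $(u_{N,n})$ in its domain with
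$Bu_{N,n}=v_{N,n}$ for all $N$ and $n$.
\end{Definition}

\begin{Corollary}\label{cor:array}
Let $X$ be separable and reflexive, and suppose that $\F(Y)\cem\F(X)$. Given a
countable set $D\subset Y$ and a bounded array in $Y$, there are a closed subspace
$V\subset X$ and an operator $B\colon V\to Y$ that covers a subarray and satisfies
$D\subset B(V)$.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{thm:C} to an enumeration of $D$ and of the array $(v_{N,n})$.
Let $b_{N,n}$ be the function that corresponds to $v_{N,n}$. Two applications of
Fatou's lemma give
\[
\int\liminf_{N\in A}\,\liminf_{n\in A_N}\|b_{N,n}\|\,d\PP
\le C\sup_{N,n}\|v_{N,n}\|<\infty.
\]
At a point $\omega$ where the integrand is finite, $(b_{N,n}(\omega))$ has a
bounded subarray. Take $B=B_\omega$ as in \eqref{eq:Bomega}.
\end{proof}

\section{Subspaces of the Gowers--Maurey space are determined by their free spaces}
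\label{sec:GM}
\noindent
Corollary~\ref{cor:array} produces operators with dense range. In this section we
show that, inside the Gowers--Maurey space, a suitable choice of the array forces
the range to be closed.

Consider a space with a normalized bimonotone basis $(e_i)$. For an interval
$E\subset\Nat$, let $Ex$ denote the corresponding coordinate projection of $x$,
and put
\[
\|x\|_{(j)}=\sup\Big\{\sum_{l=1}^j\|E_lx\|\colon
E_1<\dots<E_j\text{ intervals}\Big\}.
\]
Suppose that $z_1,\dots,z_N$ are successive vectors of norm at most $K$. A family
of $j$ disjoint intervals and a family of $N$ disjoint intervals have fewer than
$N+j$ nonempty pairwise intersections. Hence
\begin{equation}\label{eq:average}
\Big\|\frac1N\sum_{i=1}^Nz_i\Big\|_{(j)}\le2K,\qquad j\le N.
\end{equation}

By the \emph{Gowers--Maurey space} we mean the real space $G$ given by
\cite[Theorem 5]{GM97} when the only spread is the identity. This case is the
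first application in that paper, and it recovers the construction of \cite{GM93}.
We quote the following properties.

\begin{Theorem}[Gowers and Maurey \cite{GM93,GM97}]\label{thm:GM}
The space $G$ has a normalized bimonotone basis, and the following hold.
\begin{enumerate}[label={(\roman*)},leftmargin=*,widest=iii]
\item\label{GM:1} $\|x\|_{(j)}\le\log_2(j+1)\,\|x\|$ for all $x\in G$ and
$j\in\Nat$.
\item\label{GM:2} For every block subspace $V$ and every operator $B\colon V\to G$
there is $\lambda\in\Rea$ such that $\|Bz_j-\lambda z_j\|\to0$ whenever $(z_j)$ is
a sequence of successive vectors in $V$ with $\|z_j\|_{(j)}\le1$.
\item\label{GM:3} $G$ is hereditarily indecomposable: the unit spheres of any two
infinite-dimensional subspaces are at distance zero.
\item\label{GM:4} No closed subspace of $G$ is isomorphic to a proper subspace of
itself.
\end{enumerate}
\end{Theorem}

The space $G$ is reflexive. Indeed, \ref{GM:1} makes the basis boundedly complete.
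If it were not shrinking, some $x^*\in G^*$ would be bounded below by a positive
number on a normalized block sequence. By \eqref{eq:average}, successive averages
of that sequence would contradict \ref{GM:2} for the operator
$x\mapsto x^*(x)e_1$.

\begin{Definition}
A bounded array $(v_{N,n})$ is \emph{flat} if, for every $N\in A$, the sequence
$(v_{N,n})_{n\in A_N}$ is weakly null and
\[
\Big\|\sum_{n\in F}v_{N,n}\Big\|\ge\frac N2
\qquad\text{whenever }F\subset A_N\text{ and }|F|=N.
\]
\end{Definition}

Subarrays of flat arrays are flat. Such arrays are found by the classical blocking
argument of James.

\begin{Lemma}\label{lem:flat}
Every infinite-dimensional closed subspace $Z$ of $G$ contains a flat array.
\end{Lemma}

\begin{proof}
Take a normalized weakly null sequence $(y_i)$ in $Z$. By Ramsey's theorem, as in
\cite{BS}, we may assume that for every $k$ the norms
$\|y_{i_1}+\dots+y_{i_k}\|$, $i_1<\dots<i_k$, tend to a limit $\gamma(k)$ as
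$i_1\to\infty$. We can choose $y_{i_1},\dots,y_{i_k}$ arbitrarily far out and
arbitrarily close to successive vectors. So Theorem~\ref{thm:GM}~\ref{GM:1} gives
$\gamma(k)\ge k/\log_2(k+1)$.

Fix $N$. If $\gamma(Nk)\le N\gamma(k)/2$ for all $k$, then
$\gamma(N^l)\le N^l2^{-l}$ for all $l$, which contradicts the lower bound. Hence
there is $k$ with $\gamma(Nk)>N\gamma(k)/2$. Put
\[
v_{N,n}=\frac{y_{nk+1}+\dots+y_{nk+k}}{\gamma(k)}.
\]
This sequence is weakly null. If $A_N$ is a sufficiently remote tail of $\Nat$,
its terms with $n\in A_N$ have norm at most $2$, and any $N$ of them have a sum of
norm at least $N/2$.
\end{proof}

\begin{Lemma}\label{lem:fredholm}
Let $V$ be a closed subspace of $G$. If an operator $B\colon V\to G$ covers a flat
array, then $B$ has closed range and finite-dimensional kernel.
\end{Lemma}

\begin{proof}
Let $Bu_{N,n}=v_{N,n}$, where $(u_{N,n})$ is bounded and $(v_{N,n})$ is flat.
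After rescaling $B$ and the $u_{N,n}$, we may assume that $\|B\|\le1$. Passing to a
subarray, we may assume that each sequence $(u_{N,n})_n$ converges weakly. Its
limit lies in $\ker B$, since $(v_{N,n})_n$ is weakly null. Subtracting the limits,
we arrange that each $(u_{N,n})_n$ is weakly null and that $\|u_{N,n}\|\le K$ for
some $K$.

Pick $N_1<N_2<\cdots$ in $A$. A gliding hump argument gives sets
$F_j\subset A_{N_j}$ with $|F_j|=N_j$, and finite intervals $E_{j,n}$, $n\in F_j$,
that are successive in the lexicographic order of $(j,n)$ and satisfy
\[
\|u_{N_j,n}-E_{j,n}u_{N_j,n}\|\le2^{-j-3}.
\]
Put
\[
x_j=\frac1{N_j}\sum_{n\in F_j}u_{N_j,n},\qquad
z_j=\frac1{N_j}\sum_{n\in F_j}E_{j,n}u_{N_j,n}.
\]
Then $\|Bx_j\|\ge1/2$ and $\|x_j-z_j\|\le2^{-j-3}$, so $\|z_j\|\ge1/4$. By
\eqref{eq:average}, $\|z_j\|_{(j)}\le2K$.

The coefficient functionals of the block sequence $(z_j)$ have norm at most $4$.
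Therefore $z_j\mapsto x_j$ extends to an isomorphic embedding $P$ of the block
subspace $\overline{\spn}\{z_j\colon j\in\Nat\}$ into $V$. Apply
Theorem~\ref{thm:GM}~\ref{GM:2} to $BP$ and to the vectors $z_j/(2K)$. We obtain
$\lambda$ with $\|Bx_j-\lambda z_j\|\to0$, and $\lambda\ne0$ because
$\|Bx_j\|\ge1/2$. On the span of a sufficiently sparse subsequence of $(z_j)$, the
operator $BP$ differs from $\lambda$ times the inclusion by less than
$|\lambda|/2$ in norm. So there are an infinite-dimensional subspace $V_1\subset V$
and $c>0$ such that $\|Bx\|\ge c\|x\|$ for $x\in V_1$.

If the conclusion failed, $B$ would not be bounded below on any closed subspace of
finite codimension in $V$. By \cite[Proposition 2.c.4]{LT} there would then be an
infinite-dimensional subspace $V_2\subset V$ with $\|B|_{V_2}\|\le c/2$. Unit
vectors $x\in V_1$ and $x'\in V_2$ would satisfy
$\|x-x'\|\ge\|Bx-Bx'\|\ge c/2$, contrary to Theorem~\ref{thm:GM}~\ref{GM:3}.
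\end{proof}

Part \ref{main:2} of the next theorem contains Theorem~\ref{thm:B}.

\begin{Theorem}\label{thm:main}
Let $Z$ be an infinite-dimensional closed subspace of $G$.
\begin{enumerate}[label={(\roman*)},leftmargin=*,widest=ii]
\item\label{main:1} If $X$ is a closed subspace of $G$ and $\F(Z)\cem\F(X)$, then
$Z$ is isomorphic to a subspace of $X$.
\item\label{main:2} If $Y$ is a Banach space with $\F(Y)\cem\F(Z)$ and
$\F(Z)\cem\F(Y)$, then $Y\simeq Z$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Use Lemma~\ref{lem:flat} to fix a flat array in $Z$.

\ref{main:1} By Corollary~\ref{cor:array}, there are a closed subspace $V\subset X$
and an operator $B\colon V\to Z$ with dense range that covers a flat array. By
Lemma~\ref{lem:fredholm}, $B$ is onto and $\ker B$ is finite-dimensional. Any
closed complement of $\ker B$ in $V$ is isomorphic to $Z$.

\ref{main:2} The space $Y$ is separable, and it is reflexive by
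Theorem~\ref{thm:C}. So Corollary~\ref{cor:array} applies in both directions.
First, it gives a closed subspace $V_1\subset Y$ and an operator
$B_1\colon V_1\to Z$ with dense range that maps a bounded array $(y_{N,n})$ of
$V_1$ onto a flat array.

Next, let $D\subset Y$ be countable and dense, with $D\cap V_1$ dense in $V_1$. The
corollary gives a closed subspace $V_2\subset Z$ and an operator
$B_2\colon V_2\to Y$ that covers a subarray of $(y_{N,n})$ and satisfies
$D\subset B_2(V_2)$.

Let $V=B_2^{-1}(V_1)$ and $B=B_1B_2|_V\colon V\to Z$. Then $B$ has dense range and
covers a flat array. As in \ref{main:1}, $V=\ker B\oplus V'$, where $B$ maps $V'$
isomorphically onto $Z$. Since $V'\subset Z$, Theorem~\ref{thm:GM}~\ref{GM:4}
forces $V'=Z$. Thus $V=V_2=Z$, and $B_1B_2$ is an automorphism of $Z$. In
particular $B_2\colon Z\to Y$ is bounded below. It also has dense range, so it is
an isomorphism onto $Y$.
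\end{proof}

\section{Applications to spheres and hyperplanes}\label{sec:app}
\noindent
We now combine Section~\ref{sec:bounded} with Theorem~\ref{thm:main}. To pass to
$p<1$ we use that the Banach envelope of $\F_p(\MM)$ is $\F(\MM)$ for every metric
space $\MM$ \cite[Proposition 4.20]{AACDp}. Consequently, if the free $p$-spaces
over two metric spaces are isomorphic, then so are their free spaces.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $X$ be any infinite-dimensional closed subspace of $G$, and let $H$ be a proper
closed subspace of $X$. If $\F(X)\cem\F(H)$, then $X$ embeds in $H$ by
Theorem~\ref{thm:main}~\ref{main:1}. This contradicts
Theorem~\ref{thm:GM}~\ref{GM:4}. When $H$ is a hyperplane,
$\F(H)\simeq\F(S_X)$ by Proposition~\ref{prop:sphere}, so
$\F(X)\cem\F(S_X)$ is impossible as well. In particular
$\F(S_X)\not\simeq\F(X)$, and therefore $\F_p(S_X)\not\simeq\F_p(X)$ for all
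$0<p\le1$.
\end{proof}

In fact, we can identify all the Banach spaces whose free space is isomorphic to
that of one of these spheres.

\begin{Corollary}
Let $X$ be an infinite-dimensional closed subspace of $G$, let $H$ be a closed
hyperplane of $X$, and let $Y$ be a Banach space.
\begin{enumerate}[label={(\roman*)},leftmargin=*,widest=ii]
\item $\F(Y)\simeq\F(S_X)$ if and only if $Y\simeq H$.
\item For $0<p\le1$, $\F_p(Y)\simeq\F_p(X)$ if and only if $Y\simeq X$. In
particular, $\F_p(X\oplus\Rea)\not\simeq\F_p(X)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
For (i), combine Proposition~\ref{prop:sphere} with Theorem~\ref{thm:B} applied to
$H$. For (ii), pass to Banach envelopes and apply Theorem~\ref{thm:B} to $X$.
Finally, $X\oplus\Rea\not\simeq X$ by Theorem~\ref{thm:GM}~\ref{GM:4}.
\end{proof}

\begin{Remark}
Theorem~\ref{thm:A} shows that the hypothesis in the theorem of Candido and
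Kaufmann cannot be dropped. We do not know whether it is necessary, that is,
whether every infinite-dimensional Banach space $X$ with $\F(S_X)\simeq\F(X)$ is
isomorphic to its hyperplanes.
\end{Remark}

\end{document}
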